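\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\regret}{\mathcal{R}}
\newcommand{\wcr}{\overline{\mathcal{R}}}
\newcommand{\menu}{\mathcal{K}}
\newcommand{\capex}{\overline{k}}

\title{A Short Proof for Robust Capital Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hu, Li, Ye, and Zou (2026) determine the spending cap and compensation schedule that minimize maximum regret when productivity and empire-building benefits are a manager's private information. We give a shorter, self-contained proof of their full characterization. All three parameter regimes come from one convex loss curve, and one comparison with this curve replaces four separate lower-bound arguments. Attainment rests on an identity: a weighted average of the underinvestment and overinvestment losses does not depend on the slope of compensation. The proof also shows that the optimal cap is unique and that tie breaking is irrelevant.
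\end{abstract}

\section{Introduction}

A firm that leaves investment to a better-informed manager risks two mistakes. It may starve a good project, or it may finance an expansion that only the manager wants. \citet{HLYZ}, henceforth HLYZ, find the contract that best guards against both when headquarters has no prior and minimizes maximum regret. The contract caps spending and, unless private benefits can be large, pays the manager for staying below the cap. It takes three forms, and its optimality is established regime by regime. Is there one argument behind all three?

We show that there is. We construct a single convex curve $L$ on the whole range of feasible investments, including those that the optimal contract forbids. The curve has two branches. The optimal cap lies where it crosses the largest profit that a cap can exclude, and compensation, when used, is the gap between minimax regret and $L$.

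First, we prove that the worst-case regret of any contract is at least $L(k)$ plus the payment at $k$, for every permitted investment $k$. This gives the lower bound for all parameters at once.

Next, we prove that the bound is attained. Each branch of $L$ is designed to control one of the two mistakes, and the difficulty is to check that it also controls the other. We observe that a weighted average of the two losses is a fixed parabola, whatever the slope of compensation. The check then reduces to the fact that a convex function lies above its tangent. The parabola also explains the thresholds in the characterization.

\paragraph{Related literature.}
The model, the theorem, and the optimal contract are due to HLYZ, whose proof is the only earlier one we know. We reuse three of their ideas and prove what we need of each: the differential equations for the two branches (their Section 4.2), the comparison of an arbitrary schedule with a smooth one at the point of largest gap (their Appendix C, Step 3), and the first-order bounds on losses (Step 4 there). The second resembles the use of test functions in \citet{CrandallLions}. Our contribution is the averaging identity, together with the single curve that lets one comparison cover every regime. Weighting two losses so that the decision drops out is in the spirit of the least favorable priors of \citet{Wald}.

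More broadly, capital budgeting with an empire-building manager is studied under a prior by \citet{HarrisRaviv}. The regret criterion of \citet{Savage} has been applied to pricing \citep{BergemannSchlag}, to project choice and regulation \citep{GuoShmaya2023,GuoShmaya2025}, and to delegation without transfers \citep{HeEtAl}. \citet{AlonsoGanHu} study max--min delegation when the agent's preferences are unknown. Our proof invokes no result from any of these papers, or from HLYZ.

\medskip

Section \ref{sec:model} recalls the model. Section \ref{sec:design} motivates the curve, states the theorem, and compares the two proofs. Section \ref{sec:conclusion} concludes. Appendix \ref{app:main} contains the complete proof.

\section{Model}\label{sec:model}

\subsection{Investment and information}

Investment $k\in[0,K]$ yields operating profit $\pi(k)=q(k)/(1+r)-k$ and gives the manager a private benefit $b(k)$. Only the manager knows $q$ and $b$. They may be any nondecreasing concave functions with $0\leq q(k)\leq Ak$ and $0\leq b(k)\leq Bk$, where $r\in(0,1)$, $A>1+r$, and $B>0$. Put
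\[
\hat A:=\frac{A}{1+r},\qquad \alpha:=\hat A-1>0.
\]
Equivalently, an \textit{environment} is a pair $(\pi,b)$ of concave functions that vanish at zero, where the slopes of $\pi$ lie in $[-1,\alpha]$ and those of $b$ lie in $[0,B]$.

\subsection{Contracts and regret}

A \textit{contract} consists of a closed menu $\menu\subseteq[0,K]$ containing zero and an upper-semicontinuous payment $w:\menu\to[0,\infty)$. A \textit{best response} maximizes $\pi+b+w$ on $\menu$, and one exists by compactness. When the manager chooses $k$, headquarters suffers the \textit{operating loss} $\max_{[0,K]}\pi-\pi(k)$. Its \textit{regret} is this loss plus $w(k)$.

Let $\wcr(\menu,w)$ be the supremum of regret over all environments and all best responses, and let $\regret^*$ be the infimum of $\wcr$ over contracts. A contract is \textit{optimal} if it attains $\regret^*$.

\section{Least Regret Contracts from One Curve}\label{sec:design}

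\subsection{The role of the slope}

This subsection gives intuition only, and sets $K=1$. To hold regret to a constant, headquarters can pay that constant minus $L(k)$, where $L(k)$ is the largest operating loss consistent with the choice of $k$. The manager then gives up $s=L'(k)$ for a marginal unit of investment. She stops at $k$ if marginal profit is $s$ and she has no private benefit. She also stops there if marginal profit is $s-B$ and her marginal benefit is $B$. The operating losses in these two linear environments are
\[
U=(1-k)s\qquad\text{and}\qquad O=k(B-s).
\]
A steeper schedule raises the underinvestment loss $U$ and lowers the overinvestment loss $O$. It leaves one average unchanged:
\[
kU+(1-k)O=Bk(1-k).
\]

The larger loss therefore lies above the parabola $Bk(1-k)$. It meets the parabola at an investment $t$ where $U=O$, that is, where $s=Bt$. Tangency requires $Bt=B(1-2t)$, which gives $t=1/3$. However, the two environments are both admissible only if $B-1\leq Bt\leq\alpha$. This suggests the rule
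\[
t=\text{the point of }\Bigl[1-\frac1B,\ \frac{\alpha}{B}\Bigr]\text{ nearest to }\frac13,
\]
with $L=U$ to the left of $t$ and $L=O$ to the right. The right endpoint binds when $\alpha<B/3$, and the left endpoint binds when $B>3/2$. When $B$ exceeds $\min\{\hat A,2\}$, we build the curve from that smaller number instead. Figure \ref{fig:curve} shows an example.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=10cm,y=8cm,font=\footnotesize]
\draw[->] (0,0)--(1.08,0) node[right] {$k$};
\draw[->] (0,0)--(0,0.6) node[above] {Loss};
\node[below left] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\draw[dashed] plot[domain=0:1,samples=60] (\x,{\x*(1-\x)});
\node at (0.49,0.19) {$Bk(1-k)$};
\draw (0.45,0.55)--(1,0);
\node[above] at (0.45,0.55) {$\alpha(1-k)$};
\draw[line width=1.4pt] plot[domain=0:0.3333,samples=30] (\x,{4/(27*(1-\x))});
\draw[line width=1.4pt] plot[domain=0.3333:1,samples=50] (\x,{\x/2+1/(54*\x)});
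\node[right] at (1,0.5185) {$L(k)$};
\draw[dotted] (0.3333,0.2222)--(0.3333,0) node[below] {$t$};
\draw[dotted] (0.6476,0.3524)--(0.6476,0) node[below] {$\capex^*$};
\draw[dotted] (0.6476,0.3524)--(0,0.3524) node[left] {$\regret^*$};
\end{tikzpicture}
\caption{The loss curve for $\hat A=2$ and $B=K=1$. {\footnotesize Below the cap, compensation is the vertical distance from the curve to $\regret^*$.}}
\label{fig:curve}
\end{figure}

\subsection{Optimal policy}

The following is the main result of HLYZ, their Proposition 2.

\begin{proposition}[Hu, Li, Ye, and Zou]\label{prop:main}
The contract $([0,\capex^*],w^*)$ described below is optimal, and $\regret^*=\alpha(K-\capex^*)$.
\begin{enumerate}[label=(\roman*)]
\item For $B\geq\min\{\hat A,2\}$,
\[
\capex^*=\regret^*=\frac{\alpha K}{1+\alpha},\qquad w^*\equiv0.
\]
\item For $B<\min\{\hat A,2\}$ and $\alpha<B/3$,
\[
\capex^*=\frac{\alpha K}{B},\qquad
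\regret^*=\alpha K\Bigl(1-\frac{\alpha}{B}\Bigr),\qquad
w^*(k)=\regret^*\,\frac{\capex^*-k}{K-k}.
\]
\item For $B<\min\{\hat A,2\}$ and $\alpha\geq B/3$, put
\[
t=K\max\Bigl\{\frac13,\,1-\frac1B\Bigr\},\qquad
a=\frac B2t^2\Bigl(1-\frac{2t}{K}\Bigr),\qquad
d=\frac{Bt(K-t)^2}{K}.
\]
The equation $\alpha(K-k)=Bk/2+a/k$ has exactly one solution in $[t,K)$, namely
\[
\capex^*=\frac{\alpha K+\sqrt{\alpha^2K^2-2(2\alpha+B)a}}{2\alpha+B},
\]
and
\[
w^*(k)=\begin{cases}
\regret^*-d/(K-k),&0\leq k\leq t,\\
\regret^*-Bk/2-a/k,&t\leq k\leq\capex^*.
\end{cases}
\]
\end{enumerate}
The payment at the cap is always zero. In cases \textup{(ii)} and \textup{(iii)}, $w^*$ is strictly decreasing and strictly concave on $[0,\capex^*]$, and hence positive below the cap.
\end{proposition}

Our proof yields two further facts with almost no extra work.

\begin{corollary}\label{cor:extra}
\textup{(a)} Every optimal contract $(\menu,w)$ has $\max\menu=\capex^*$. In cases \textup{(ii)} and \textup{(iii)}, it also has $w\leq w^*$ on $\menu$.
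\textup{(b)} Proposition \ref{prop:main} remains true under any rule for selecting among the manager's best responses.
\end{corollary}

Part (a) is implicit in the argument of HLYZ for case (iii). They note that their argument for case (ii) does not determine the largest investment in an optimal menu.

\subsection{Discussion}

\paragraph{The lower bound.}
HLYZ argue separately for $B\geq\hat A$, for $B\geq2$, for case (ii), and for case (iii). The last argument uses a family of reference schedules indexed by the rival contract's cap, and treats caps below $t$ apart. We use the one function $L$ for every rival contract and all parameters. The first three arguments are no longer needed.

\paragraph{The upper bound.}
For case (i), HLYZ appeal to a separately proved proposition on rationing without compensation. Here that case takes one line. For the other cases, they establish the monotonicity of three regret expressions on different ranges, and two of these require estimates on the curvature of the schedule. We replace these estimates by the single inequality \eqref{eq:key}, which handles both branches together and needs only the convexity of $L$ and its value and slope at $t$. One short check remains for $B>3/2$.

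\section{Conclusion}\label{sec:conclusion}

The three regimes of robust capital budgeting share one loss curve. Its tangents supply the environments that defeat rival contracts, and its position relative to a parabola shows that the proposed contract withstands every environment. The thresholds $\alpha=B/3$ and $B=3/2$ mark where the bounds on marginal profit move the junction of its branches away from one third of the budget.

\newpage
\appendix

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

Measure investment and all payoffs in units of $K$. Slopes are unchanged, and now $K=1$.

\medskip
\noindent\textbf{Step 1: The curve.}
Let $\bar B:=\min\{B,1+\alpha,2\}$, and let $t$ be the point of the nonempty interval $[1-1/\bar B,\ \alpha/\bar B]$ nearest to $1/3$. Then $0<t\leq1/2$ and $\bar B-1\leq\bar Bt\leq\alpha$. With $d:=\bar Bt(1-t)^2>0$ and $a:=\bar Bt^2(1-2t)/2\geq0$, define
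\[
L(k):=\begin{cases}
d/(1-k),&0\leq k\leq t,\\
\bar Bk/2+a/k,&t\leq k\leq1.
\end{cases}
\]
Both branches are convex, and at $t$ both have value $\bar Bt(1-t)$ and slope $\bar Bt$. So $L$ is differentiable and convex, with $0<L'\leq\bar B/2$. It is strictly convex if $\bar B<2$, because then $t<1/2$ and $a>0$. Differentiation gives
\begin{equation}\label{eq:branches}
L(k)=(1-k)L'(k)\ \text{ for }k\leq t,
\qquad
L(k)=k\bigl(\bar B-L'(k)\bigr)\ \text{ for }k\geq t.
\end{equation}
Since $L$ is positive and increasing and $L(t)\leq\alpha(1-t)$, there is a unique $c$ with
\[
L(c)=\alpha(1-c)=:R.
\]
It lies in $[t,1)$, and $c=t$ if $t=\alpha/\bar B$.

The cap and value in the proposition are $c$ and $R$. In cases (ii) and (iii), where $\bar B=B$, the schedule is $R-L$ and therefore has the asserted shape. Indeed:
\begin{enumerate}[label=(\roman*)]
\item If $\bar B=1+\alpha$, then $c=t=\alpha/\bar B$. If $\bar B=2$, then $t=1/2$, $a=0$, and $L(c)=c$. Either way $c=R=\alpha/(1+\alpha)$.
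\item Here $c=t=\alpha/B$ and $d=R(1-c)$, so $R-L(k)=R(c-k)/(1-k)$ on $[0,c]$.
\item Here $t$, $a$, and $d$ are as stated. On $[t,1]$ we have $2k[L(k)-\alpha(1-k)]=(2\alpha+B)k^2-2\alpha k+2a$. This quadratic vanishes at $c$ and is positive on $(c,1]$, so $c$ is its larger root.
\end{enumerate}

\noindent\textbf{Step 2: No contract does better than $R$.}
Given any contract $(\menu,w)$, let $x$ maximize the upper-semicontinuous function $w+L$ on $\menu$, and put $s:=L'(x)$. Consider the environment
\[
(\pi(k),b(k))=\begin{cases}
(sk,\ 0),&\text{if }x<t,\\
((s-\bar B)k,\ \bar Bk),&\text{if }x\geq t.
\end{cases}
\]
It is admissible, since $0<s\leq\bar Bt\leq\alpha$ in the first line and $\bar B-1\leq\bar Bt\leq s<\bar B$ in the second. The manager's payoff is
\begin{equation}\label{eq:split}
sk+w(k)=\bigl[w(k)+L(k)\bigr]+\bigl[sk-L(k)\bigr].
\end{equation}
The point $x$ maximizes the first bracket by definition and the second by convexity, so it is a best response. By \eqref{eq:branches}, its operating loss is $L(x)$, and regret is $w(x)+L(x)$.

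Let $m:=\max\menu$. In the environment $(\alpha k,0)$, every permitted choice loses at least $\alpha(1-m)$. Hence
\begin{equation}\label{eq:lower}
\wcr(\menu,w)\geq\max\Bigl\{\max_{\menu}(w+L),\ \alpha(1-m)\Bigr\}
\geq\max\{L(m),\alpha(1-m)\}\geq R.
\end{equation}

\medskip
\noindent\textbf{Step 3: The stated contract attains $R$.}
Fix an environment, a best response $k$ to $([0,c],w^*)$, and a maximizer $p$ of $\pi$ on $[0,1]$. Regret is $D+w^*(k)$, where $D:=\pi(p)-\pi(k)$. If $p>k=c$, regret is $D\leq\alpha(1-c)=R$, so assume this is not the situation. Put
\[
s:=-w^{*\prime}(k)\in[0,B],\qquad U:=(1-k)s,\qquad O:=k(B-s).
\]
If $p>k$, the manager could have invested slightly more, so $\pi'_+(k)\leq s-b'_+(k)\leq s$. If $p<k$, she could have invested slightly less, so $-\pi'_-(k)\leq b'_-(k)-s\leq B-s$; also $-\pi'_-(k)\leq1$. Since $\pi$ is concave,
\begin{equation}\label{eq:loss}
D\leq\max\bigl\{U,\ \min\{O,k\}\bigr\}.
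\end{equation}
In case (i), $w^*\equiv0$ and $U=0$, so regret is $D\leq k\leq c=R$.

In cases (ii) and (iii), $w^*=R-L$ and $s=L'(k)$, and we must show $D\leq L(k)$. We have
\begin{equation}\label{eq:key}
k\bigl[L(k)-U\bigr]+(1-k)\bigl[L(k)-O\bigr]
=L(k)-Bk(1-k)
\geq B(3t-1)(k-t),
\end{equation}
because the middle expression is convex in $k$ and the right side is its tangent at $t$. By \eqref{eq:branches}, the first bracket vanishes if $k\leq t$, and the second vanishes if $k\geq t$. So whenever the right side is nonnegative, both $U$ and $O$ are at most $L(k)$, and \eqref{eq:loss} gives $D\leq L(k)$.

If $t<1/3$, then $t=\alpha/B=c\geq k$, and the right side is nonnegative. It can thus be negative only if $t>1/3$ and $k<t$. Then $t=1-1/B$, so $d=t(1-t)\geq k(1-k)$, as $t\leq1/2$. Therefore $k\leq L(k)=U$, and \eqref{eq:loss} again gives $D\leq L(k)$.
\hfill\qedsymbol

\section{Proof of Corollary \ref{cor:extra}}

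(a) For an optimal contract, \eqref{eq:lower} gives $L(m)\leq L(c)$ and $\alpha(1-m)\leq\alpha(1-c)$, so $m=c$. It also gives $w\leq R-L$ on $\menu$.

(b) Step 3 and the bound $\alpha(1-m)$ apply to every best response. Suppose that the environment built from $x$ in Step 2 has another best response $y\neq x$. Then $y$ also maximizes both brackets in \eqref{eq:split}, so $L$ is affine between $x$ and $y$. The first branch is strictly convex, so $x,y\geq t$, and $L'(y)=s$. By \eqref{eq:branches}, regret at $y$ is $w(y)+L(y)=w(x)+L(x)$. Thus \eqref{eq:lower} holds under every selection rule.
\hfill\qedsymbol

\end{document}
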